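\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}
\usepackage[neveradjust]{paralist}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}[section]
\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{prp}[ntn]{Proposition}
\newtheorem{thm}[ntn]{Theorem}
\newtheorem{cor}[ntn]{Corollary}
\theoremstyle{remark}
\newtheorem{que}[ntn]{Question}
\newtheorem{rmk}[ntn]{Remark}
\newtheorem{exa}[ntn]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\del}{\partial}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1}: \emph{#2}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}

\title[Alexander polynomials of degree ten and twelve]
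{Cuspidal plane curves with Alexander polynomials of degree ten and twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Alexander polynomial of an irreducible plane curve with only nodes
and cusps is a power of $t^2-t+1$, and the largest exponent known to
occur has been four. We construct a curve of degree $18$ with $90$
cusps and exponent five, and a curve of degree $42$ with $504$ cusps
and exponent six. The associated elliptic threefolds have
Mordell--Weil ranks $10$ and $12$.

The curves are plane sections of invariant hypersurfaces of the
reflection groups $G_{33}$ and $G_{34}$. We show that the syzygies of
the cuspidal locus are the rows of a Hessian matrix augmented by a
gradient, and we read off the first cohomology of the Milnor fiber
from this resolution. The proofs use no machine computation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
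\tableofcontents

\section{Introduction}

Let $C=\Var(f)\subseteq\PP^2$ be an irreducible complex curve of degree
$d$ whose singular points are nodes and ordinary cusps, and let
$\Sigma$ be its set of cusps. The following invariants depend on the
position of $\Sigma$, and not only on its cardinality.
\begin{enumerate}
\item The Alexander polynomial $\Delta_C(t)$: this is the
  characteristic polynomial of the monodromy on the first cohomology
  of the Milnor fiber $\Var(f-1)\subseteq\CC^3$. It is an invariant of
  the topology of the pair $(\PP^2,C)$.
\item The superabundance of the cusps: for $6\mid d$ this is the number
\[
s(C)=\dim_\CC H^1\bigl(\PP^2,\calI_\Sigma(5d/6-3)\bigr).
\]
\item The Mordell--Weil rank: for $6\mid d$ this is the rank of the
  group of points of the elliptic curve $v^2=u^3+f(x,y,1)$ over the
  field $\CC(x,y)$.
\end{enumerate}
They are related by two known theorems:
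\begin{itemize}
\item[(i)] $\Delta_C(t)=(t^2-t+1)^{s(C)}$ if $6\mid d$, and
  $\Delta_C(t)=1$ otherwise, \cite{Zariski,Libgober82,Esnault};
\item[(ii)] for $6\mid d$ the Mordell--Weil rank equals
  $\deg\Delta_C(t)$, \cite{CL}.
\end{itemize}

\subsubsection*{The realization problem}
Which exponents occur in (i)? This belongs to the realization problem
for Alexander polynomials of plane curves, see \cite{Libgober07}. The
values $0,1,2,3$ occur for sextics, the last one for the dual of a
smooth cubic. Cogolludo-Agust\'in and Libgober found a curve of degree
$12$ with $39$ cusps and $s(C)=4$, and they proved an upper bound that
is linear in $d$, \cite{CL}. Kloosterman improved the bound by
expressing $s(C)$ as the number of syzygies of degree $5d/6$ of the
ideal of $\Sigma$, \cite{Kloosterman}. To our knowledge the following
has remained open.

\begin{que}\label{que-main}
Is there an irreducible plane curve with only nodes and cusps whose
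Alexander polynomial has degree greater than eight?
\end{que}

Our main result gives an affirmative answer.

\begin{thm}\label{thm-main}
For every integer $k\geq1$ there are irreducible plane curves
$C_{5,k}$ and $C_{6,k}$ whose only singularities are ordinary cusps,
with the following invariants:
\[
\begin{array}{c|ccc}
 &\text{degree}&\text{cusps}&\text{Alexander polynomial}\\ \hline
C_{5,k}&18k&90k^2&(t^2-t+1)^5\\
C_{6,k}&42k&504k^2&(t^2-t+1)^6
\end{array}
\]
\end{thm}

Together with (ii) and the earlier examples, this gives:

\begin{cor}
Every exponent from $0$ to $6$ occurs in {\rm(i)}. There are cuspidal
curves $\Var(f)$ of degrees $18$ and $42$ for which
$v^2=u^3+f(x,y,1)$ has rank $10$ and $12$, respectively, over
$\CC(x,y)$.
\end{cor}

This does not solve the realization problem completely: we do not
decide whether exponents greater than six occur.

\subsubsection*{Reflection groups and syzygies}
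In view of Kloosterman's description of $s(C)$, we look for a cuspidal
locus with many syzygies of degree $5d/6$. We find one in higher
dimension, and obtain the curves by pulling back to the plane.

\begin{thm}\label{thm-hyp}
Let $W$ be the reflection group $G_{33}$ or $G_{34}$, of rank $n=5$ or
$n=6$, and let $a,b$ be basic invariants of its two lowest degrees,
with $\deg a<\deg b$. There is a basic invariant $F$ of the highest
degree, $18$ or $42$, with the following properties.
\begin{enumerate}
\item Outside a closed set of codimension at least three in
  $\PP^{n-1}$, the hypersurface $\Var(F)$ is singular exactly along a
  reduced subscheme $Z$ of codimension two, and its transversal
  singularity is an ordinary cusp.
\item The ideal of $Z$ is generated by the maximal minors of the
  $n\times(n+1)$ matrix $(\Hess(a)\mid\nabla b)$. The $n$ rows of this
  matrix are syzygies of degree $5\deg(F)/6$.
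\end{enumerate}
\end{thm}

Section \ref{sec-groups} describes the restriction of invariants to a
reflecting hyperplane. Part (1) of Theorem \ref{thm-hyp} is proved in
Section \ref{sec-hyp}. Part (2) and Theorem \ref{thm-main} are proved in
Section \ref{sec-syz}, which also contains a closed formula for $F$.

\section{Reflection groups and their invariants}\label{sec-groups}

In this section we fix coordinates and collect the invariant theory
that we need. We call reflecting hyperplanes \emph{mirrors}, and
$\omega$ is a primitive cube root of unity.

\subsection{The groups}

On $\CC^6$, consider the linear forms
\begin{equation}\label{eqn-roots}
x_i-\omega^cx_j,\qquad\qquad
\frac{1}{\sqrt{-3}}\sum_{i=1}^6\omega^{c_i}x_i
\quad\text{with }\sum c_i\equiv0\bmod 3.
\end{equation}
They define $45+81$ hyperplanes. The unitary reflections of order two
in these hyperplanes are the reflections of $G_{34}$. Up to sixth roots
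of unity the forms \eqref{eqn-roots} are the minimal vectors of the
Coxeter--Todd lattice, and so are permuted by $G_{34}$,
\cite{ConwaySloane}. The stabilizer of the vector $e_5-e_6$ acts on the
hyperplane $x_5=x_6$ as the group $G_{33}$.

\begin{ntn}
We treat two cases at once. If $n=6$, then $V=\CC^6$, $W=G_{34}$ and
$y=(x_4,x_5,x_6)$. If $n=5$, then $V=\{x_5=x_6\}$, $W=G_{33}$ and
$y=(x_4,x_5)$. In both cases $S=\CC[V]=\CC[x_1,x_2,x_3,y]$.

Let $M\subseteq V$ be the mirror $x_1=x_2$. Let $W'\subseteq W$ be the
stabilizer of $e_1-e_2$; it acts on $M$ as a reflection group. Put
$R=\CC[M]^{W'}$.
\end{ntn}

The following data are standard, see
\cite{ShephardTodd,LehrerTaylor} and the tables in \cite{OrlikTerao}.
The last row defines three integers.
\[
\begin{array}{l|c|c}
 &n=5&n=6\\ \hline
\text{degrees of }W&4,6,10,12,18&6,12,18,24,30,42\\
\text{coexponents of }W&1,7,9,13,15&1,13,19,25,31,37\\
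\text{number $N$ of mirrors of }W&45&126\\
\text{type of }W'&D_4&G_{33}\\
\text{degrees of }W'&2,4,4,6&4,6,10,12,18\\
\text{number of mirrors of }W'&12&45\\ \hline
(m,\ell,d)&(2,4,18)&(4,10,42)
\end{array}
\]
The three highest degrees of $W$ are
\begin{equation}\label{eqn-degrees}
nm=m+2\ell,\qquad 3\ell,\qquad d=3m+3\ell.
\end{equation}

\begin{rmk}\label{rmk-facts}
We use the following facts, for $W$ and likewise for $W'$, see
\cite{LehrerTaylor,OrlikTerao}.
\begin{asparaenum}
\item The ring $S^W$ is a polynomial ring on homogeneous \emph{basic
  invariants}. They define a finite surjective map $V\to V/W$, and
  their only common zero is the origin.
\item\label{it-etale} The stabilizer $W_x$ of $x\in V$ is generated by
  the reflections whose mirrors contain $x$ (Steinberg's theorem). The
  map $V/W_x\to V/W$ is \'etale at the image of $x$. So each basic
  invariant of $W$ has nonzero differential there, as a function on
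  the smooth variety $V/W_x$.
\item\label{it-semi} In each of our groups the reflections have order
  two and are all conjugate. A semi-invariant is therefore either
  invariant or divisible by the equations of all mirrors. In
  particular it is invariant if its degree is less than the number of
  mirrors.
\item\label{it-fields} The $W$-invariant polynomial vector fields form a
  free $S^W$-module. It has a basis whose coefficients have the
  coexponents as their degrees, and whose first member is the Euler
  field.
\end{asparaenum}
\end{rmk}

\subsection{The two lowest invariants}

Let $\pi_j$ be the sum of the $6j$-th powers of the forms
\eqref{eqn-roots}, taking one form for each mirror. It is invariant under
$G_{34}$. The two kinds of forms contribute
\[
15\sum x_i^6-60\sum_{i<j}x_i^3x_j^3
\qquad\text{and}\qquad
-3\Bigl(\sum x_i^6+20\sum_{i<j}x_i^3x_j^3+720\,x_1\cdots x_6\Bigr)
\]
to $\pi_1$. Hence $\pi_1=12\,\Theta$, where
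\[
\Theta=\sum x_i^6-10\sum_{i<j}x_i^3x_j^3-180\,x_1\cdots x_6.
\]
The restriction of $\frac1{120}(\del_5-\del_6)^2\Theta$ to $x_5=x_6$ is
the $G_{33}$-invariant
\[
\Psi=x_5^4-x_5(x_1^3+x_2^3+x_3^3+x_4^3)+3x_1x_2x_3x_4.
\]
This is the Burkhardt quartic. It is irreducible, since its
hypersurface in $\PP^4$ has only isolated singularities, \cite{Hunt}.

\begin{ntn}
Put $(a,b)=(\Theta,\pi_2)$ if $n=6$, and $(a,b)=(\Psi,\Theta|_V)$ if
$n=5$. Let
\[
H=\Hess(a),\qquad h=\det H,\qquad
J=\bigl((\del_1-\del_2)^2a\bigr)\big|_M .
\]
Let $X\subseteq M$ be the subspace $x_1=x_2=x_3=0$, and put $A=a|_X$
and $B=b|_X$.
\end{ntn}

As $\det(W)=\{\pm1\}$, the Hessian $h$ is an invariant, of degree $nm$.
The polynomial $J$ lies in $R$, has degree $m$, and is irreducible.
Indeed, for $n=6$ it is a Burkhardt quartic, and for $n=5$ it is the
smooth quadric $-12x_1x_5-6x_3x_4$.

\begin{lem}\label{lem-AB}
The polynomial $B$ does not lie in $\CC[A]$, and $\det\Hess(A)\neq0$.
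In particular, $a$ and $b$ are basic invariants.
\end{lem}
\begin{proof}
For $n=5$ we have $A=x_5^4-x_5x_4^3$ and
$B=x_4^6-20x_4^3x_5^3-8x_5^6$, and
$\det\Hess(A)=-9x_4(x_4^3+8x_5^3)$.

Let $n=6$. At $e_6\in X$ we have $A=1$ and $B=15+81/27^2=136/9$. At
$e_5-e_6\in X$, one of the $126$ forms has value $2$, eighty have a
sixth root of unity as value, and the others vanish. So there $A=12$
and $B=4176=29A^2$. Hence $B$ is not a multiple of $A^2$. At
$y=(1,-1,1)$,
\[
\det\Hess(A)=30^3\det
\begin{pmatrix}1&-3&-3\\-3&5&-3\\-3&-3&1\end{pmatrix}
=-112\cdot30^3. \qedhere
\]
\end{proof}

\subsection{Restriction to a mirror}

By \eqref{eqn-roots}, the mirrors of $W$ that contain $X$ are the nine
hyperplanes $x_i=\omega^cx_j$ with $i<j\le3$. The stabilizer of a
general point of $X$ is thus the group $G(3,3,3)$. Its ring of
invariants on $V$ is $\CC[p,q,r,y]$, where
\[
p=x_1^3+x_2^3+x_3^3,\qquad q=x_1x_2x_3,\qquad
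r=x_1^3x_2^3+x_1^3x_3^3+x_2^3x_3^3.
\]
None of the nine mirrors contains $e_1-e_2$. So a general point of $X$
lies on no mirror of $W'$.

On $M$ we use the coordinates $\xi=x_1=x_2$, $\zeta=x_3$ and $y$. For
$0\neq\phi\in\CC[M]$, let $\ini(\phi)$ be its part of lowest degree in
$\xi,\zeta$, and let $\ord(\phi)$ be that degree. We regard
$\ini(\phi)$ as a binary form over the field $\CC(y)$.

The first part of the next lemma is an eigenvalue argument of the kind
introduced by Springer, \cite{Springer}.

\begin{lem}\label{lem-R}
Let $f_1=a,f_2=b,\ldots,f_{n-3}$ be basic invariants of $W$ of the
$n-3$ lowest degrees, put $I_i=f_i|_M$, and let $g$ be a basic
invariant of degree $3\ell$. There is a form $K\in R$ of degree $\ell$
with the following properties.
\begin{enumerate}
\item\label{it-gen} $R=\CC[J,K,I_1,\ldots,I_{n-3}]$.
\item\label{it-exp} The restriction to $M$ of any $W$-invariant has the
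  form
\begin{equation}\label{eqn-expand}
\sum_{3\mid i+j}\phi_{ij}(I)\,J^iK^j .
\end{equation}
  If it is nonzero, its order is the least value of $i+j$ with
  $\phi_{ij}\neq0$.
\item\label{it-K3} The coefficient of $K^3$ in $g|_M$ is nonzero.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\gamma\in G(3,3,3)$ multiply $x_1,x_2,x_3$ by $\omega$ and fix $y$.
It preserves $M$ and normalizes $W'$, so it acts on $R$. We have
$\gamma^*J=\omega J$, and $J$ has the lowest degree of $W'$. Choose
basic invariants of $W'$ that are eigenvectors of $\gamma^*$ and
include $J$.

A general point of $X$ is fixed by $\gamma$, and there the
differentials of these invariants form a basis of the cotangent space
of $M$. On that space $\gamma^*$ has eigenvalues
$\omega,\omega,1,\ldots,1$. So exactly two of the invariants, $J$ and
another one $K$, have eigenvalue $\omega$. The others, say
$I'_1,\ldots,I'_{n-3}$ in order of increasing degree, are fixed. It
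follows that $J$ and $K$ vanish on $X$, that $\ini(J)$ and $\ini(K)$
are independent linear forms, and that the $I'_i|_X$ are algebraically
independent. Restrictions of $W$-invariants lie in $R$ and are fixed by
$\gamma$, so \eqref{it-exp} holds with $I'$ in place of $I$.

Next we determine the degrees. If $n=6$, the scalar $\omega$ lies in
$W$ and $\omega^{-1}\gamma\in W'$. So $\gamma^*$ acts on the part of $R$
of degree $c$ by $\omega^c$, and $\deg K=10$. If $n=5$, the sextic $B$ is
a nonzero polynomial in $I'_1|_X$ and $I'_2|_X$. These cannot both be
quartics, and so $\deg K=4$. In both cases $\deg K=\ell$ and
$\deg I'_i=\deg f_i$.

Thus $I_i$ is the sum of a scalar multiple $c_iI'_i$ and a polynomial
in generators of lower degree. Restricting to $X$ and using Lemma
\ref{lem-AB} gives $c_1c_2\neq0$. If $n=6$, take a point of $M$ where
$I'_3=1$ and the other generators vanish. There every basic invariant
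of $W$ whose degree is not a multiple of $18$ vanishes. So $f_3$ does
not vanish, and $c_3\neq0$. We may therefore replace $I'$ by $I$, which
proves \eqref{it-gen} and \eqref{it-exp}.

Finally, take a point of $M$ where $K=1$ and the other generators
vanish. By \eqref{eqn-expand}, every basic invariant of $W$ whose degree
is not a multiple of $3\ell$ vanishes there. Hence $g$ does not vanish
there, which is \eqref{it-K3}.
\end{proof}

\section{The cuspidal hypersurface}\label{sec-hyp}

In this section we construct a basic invariant of degree $d$ whose
restriction to $M$ is $J^3$ times a squarefree polynomial.

\subsection{Initial forms}

The part of $a$ of degree three in $x_1,x_2,x_3$ is $\lambda p+\mu q$,
where
\[
(\lambda,\mu)=
\begin{cases}
(-x_5,\ 3x_4)&\text{if }n=5,\\
(-10(x_4^3+x_5^3+x_6^3),\ -180x_4x_5x_6)&\text{if }n=6.
\end{cases}
\]
Therefore
\[
\ini(J)=12\lambda\xi-2\mu\zeta=-2\mu\,(\zeta-\tau\xi),
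\qquad\tau=6\lambda/\mu.
\]
The essential point is that $\tau\in\CC(y)$ is not constant. In
particular, $\tau^3\neq1$.

On $M$ we have
\[
p=2\xi^3+\zeta^3,\qquad q=\xi^2\zeta,\qquad r=\xi^6+2\xi^3\zeta^3 .
\]
The binary forms $p,q$ are linearly independent, and so are
$p^2,pq,q^2,r$. Let $L_3$ and $L_6$ be their respective spans over
$\CC(y)$. Since $S^W\subseteq\CC[p,q,r,y]$, the restriction of a
$W$-invariant to $M$ has its part of degree three in $\xi,\zeta$ in
$L_3$, and its part of degree six in $L_6$.

\begin{lem}\label{lem-binary}
\begin{asparaenum}
\item No nonzero element of $L_3$ is divisible by $(\zeta-\tau\xi)^2$.
\item An element of $L_6$ that is divisible by $(\zeta-\tau\xi)^3$ is a
  $\CC(y)$-multiple of
\[
(\zeta-\tau\xi)^3\,(\zeta^3+3\tau\zeta^2\xi-4\xi^3).
\]
  The last factor is squarefree and prime to $\zeta-\tau\xi$.
\end{asparaenum}
\end{lem}
\begin{proof}
Put $\xi=1$ and $\zeta=z$. Elements of $L_3=\langle z,\,2+z^3\rangle$
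have no term $z^2$. A polynomial of degree at most three that has no
such term and is divisible by $(z-\tau)^2$ is a multiple of
$z^3-3\tau^2z+2\tau^3$. This is not in $L_3$, as $\tau^3\neq1$.

The elements $\sum c_iz^i$ of
$L_6=\langle(2+z^3)^2,\ 2z+z^4,\ z^2,\ 1+2z^3\rangle$ satisfy
\[
c_5=0,\qquad c_1=2c_4,\qquad c_3=2c_0-4c_6 .
\]
For $(z-\tau)^3(u_3z^3+u_2z^2+u_1z+u_0)$, the first equation says
$u_2=3\tau u_3$. The other two then become
\[
3\tau^2(u_0+4u_3)=(2+\tau^3)u_1,\qquad
(1+2\tau^3)(u_0+4u_3)=3\tau u_1 .
\]
Since $(1+2\tau^3)(2+\tau^3)-9\tau^3=2(\tau^3-1)^2\neq0$, we get
$u_1=0$ and $u_0=-4u_3$.

The cubic $z^3+3\tau z^2-4$ has critical values $-4$ and
$4(\tau^3-1)$, and its value at $\tau$ is $4(\tau^3-1)$. None of these
is zero.
\end{proof}

\begin{lem}\label{lem-h}
At every point of $M$ where $J$ vanishes, the matrix $(H\mid\nabla b)$
has rank less than $n$. Moreover,
\[
h|_M\equiv\alpha\,JK^2 \pmod{J^2}
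\]
with $\alpha\in\CC^*$, and $h$ is a basic invariant of $W$.
\end{lem}
\begin{proof}
Let $\delta=\del_1-\del_2$. The polynomials $\delta a$ and $\delta b$
are odd under the reflection in $M$, so they vanish on $M$. The
derivatives of $\delta a$ along $M$ then vanish on $M$ as well, and its
derivative in the direction $\delta$ restricts to $J$. So the first two
rows of $(H\mid\nabla b)$ agree at the zeros of $J$ in $M$. In
particular, $J$ divides $h|_M$.

Split $H$ into blocks according to the variables $(x_1,x_2,x_3)$ and
$y$. Along $X$, the first diagonal block vanishes to order one and the
off-diagonal blocks vanish to order two. Hence the part of $h$ of degree
three in $x_1,x_2,x_3$ is
\[
\det\Hess(A)\cdot\det\Hess_{x_1,x_2,x_3}(\lambda p+\mu q)
=\det\Hess(A)\cdot\bigl((216\lambda^3+2\mu^3)q-6\lambda\mu^2p\bigr).
\]
By Lemma \ref{lem-AB}, $\ini(h|_M)$ is thus a nonzero element of $L_3$.
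By Lemma \ref{lem-binary}, $J^2$ does not divide $h|_M$. Since
$\deg h=m+2\ell$, the only possible term with $i=1$ in the expansion
\eqref{eqn-expand} of $h|_M$ is a constant multiple of $JK^2$. This
proves the congruence.

The monomial $JK^2$ is not a product of two nonconstant monomials
allowed in \eqref{eqn-expand}. So $h$ is not a polynomial in invariants
of lower degree.
\end{proof}

\subsection{The invariant of highest degree}

\begin{prp}\label{prp-F}
There is a basic invariant $F$ of degree $d$ with
\[
F|_M=J^3G,
\]
where $G\in\CC[M]$ is squarefree and prime to $J$. This invariant
vanishes to order six along $X$.
\end{prp}
\begin{proof}
We proceed in four steps.

\step{1}{Divisibility by $J^2$.}
Start with any basic invariant $F$ of degree $d$. Modulo $J$, its
restriction to $M$ lies in $\CC[I,K^3]$. By Lemma
\ref{lem-R}.\eqref{it-K3}, this ring is the image of
$\CC[f_1,\ldots,f_{n-3},g]$ in $R/(J)$. After subtracting a polynomial
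in these invariants, we may assume that $J$ divides $F|_M$.

As $m+5\ell>d$, the only term with $i=1$ in the expansion of $F|_M$ is
$\phi_{12}(I)JK^2$. By Lemma \ref{lem-h}, subtracting
$\alpha^{-1}\phi_{12}(f_1,\ldots,f_{n-3})\,h$ removes it. Now $J^2$
divides $F|_M$, and $F$ is still a basic invariant.

\step{2}{Divisibility by $J^3$.}
The order of $F|_M$ is a positive multiple of three. It is not three,
by the first part of Lemma \ref{lem-binary}. So all terms of its
expansion have $i+j\geq6$. A term with $i\le2$ would have degree at
least $2m+4\ell$, which exceeds $d=3m+3\ell$. Hence $F|_M=J^3G$ with
$G\in R$ of degree $3\ell$.

\step{3}{The initial form of $G$.}
Write $F$ as a polynomial in $p,q,r$ over $\CC[y]$. By Step 2, and
since $p,q$ remain independent on $M$, the constant term and the
coefficients of $p$ and of $q$ are zero. By Remark
\ref{rmk-facts}.\eqref{it-etale} at a general point of $X$, the
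coefficient of $r$ must then be nonzero. So $F$ vanishes to order six
along $X$.

Since $p^2,pq,q^2,r$ remain independent on $M$, it also follows that
$\ini(F|_M)$ is a nonzero element of $L_6$. By the second part of Lemma
\ref{lem-binary}, $\ini(G)$ is a squarefree cubic prime to $\ini(J)$. In
particular, $J$ does not divide $G$. All terms $J^iK^j$ of $G$ have
$i+j\geq3$, and $\deg G=3\ell$. Therefore
\begin{equation}\label{eqn-G}
G\equiv\beta K^3\pmod J,\qquad\beta\in\CC^* .
\end{equation}

\step{4}{The polynomial $G$ is squarefree.}
Suppose not, and let $P$ be the product of the distinct repeated
irreducible factors of $G$ in $\CC[M]$. This is a semi-invariant of $W'$
of degree at most $3\ell/2$, that is, at most $6$ if $n=5$ and at most
$15$ if $n=6$. By Remark \ref{rmk-facts}.\eqref{it-semi}, $P$ lies in
$R$, and so $P^2$ divides $G$ in $R$. By \eqref{eqn-G}, $P$ is congruent
modulo $J$ to a scalar times a positive power of $K$. Thus $P$ vanishes
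on $X$, and $\ini(P)$ has positive degree. But $\ini(P)^2$ divides
$\ini(G)$, which contradicts Step 3.
\end{proof}

\subsection{Singularities in codimension two}

\begin{ntn}
From now on $F$ is as in Proposition \ref{prp-F}. Let
$Z\subseteq\PP(V)$ be the reduced union of the $W$-translates of
$\Var(J)\subseteq\PP(M)$.
\end{ntn}

Since $J$ is irreducible of degree $m>1$, its zero set lies in no mirror
other than $M$. The stabilizer of $M$ preserves the line spanned by
$e_1-e_2$, so it preserves $J$ up to a scalar. Hence $Z$ has exactly one
component in each mirror, and
\begin{equation}\label{eqn-degZ}
\deg Z=Nm=\begin{cases}90&\text{if }n=5,\\504&\text{if }n=6.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-hyp}.(1)]
As $F$ is a basic invariant, its differential has no zeros outside the
mirrors. So any component of codimension two of the singular locus of
$F$ lies in a mirror, and we may assume that this mirror is $M$. The
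component is then defined in $M$ by a repeated factor of $F|_M$. By
Proposition \ref{prp-F}, it is $\Var(J)$.

Let $x\in M$ be a general zero of $J$. It lies on no other mirror, the
differential of $J$ is nonzero at $x$, and $G(x)\neq0$. Write
$V=M\oplus\CC(e_1-e_2)$ and $u=x_1-x_2$. Since $F$ is even in $u$,
\[
F=J^3G+u^2F_2
\]
for a polynomial $F_2$. The function $u^2$ and the coordinates of $M$
are coordinates on $V/W_x$. So Remark \ref{rmk-facts}.\eqref{it-etale}
gives $F_2(x)\neq0$. The functions $u\,F_2^{1/2}$ and $J\,G^{1/3}$ are
therefore part of a system of analytic coordinates at $x$. In these
coordinates $F$ is the square of the first plus the cube of the second.
\end{proof}

\section{Syzygies and the Alexander polynomial}\label{sec-syz}

In this section we resolve the ideal of $Z$ and pull the resolution
back to the plane. Put
\[
\sigma=nm+\deg(b)-1=
\begin{cases}15&\text{if }n=5,\\35&\text{if }n=6.\end{cases}
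\]
In both cases, $\sigma=5d/6$.

\subsection{The ideal of the cuspidal locus}

We use the Hilbert--Burch theorem in the following form, see
\cite[Thm.~20.15]{Eisenbud}. If the maximal minors of an
$n\times(n+1)$ matrix over a polynomial ring generate a proper ideal of
height at least two, then the rows of the matrix freely generate the
syzygies of the signed minors. In particular the quotient ring is
Cohen--Macaulay of codimension two.

\begin{prp}\label{prp-res}
The ideal $I_Z\subseteq S$ is generated by the maximal minors of
$(H\mid\nabla b)$, and it has the resolution
\begin{equation}\label{eqn-res}
0\to S(-\sigma)^n\to S(-\sigma+m)^n\oplus S(-nm)\to I_Z\to0 .
\end{equation}
\end{prp}
\begin{proof}
Up to sign, the minors are $h$ and the coefficients of the invariant
vector field $\adj(H)\nabla b$. Their greatest common divisor is
therefore a semi-invariant of $W$. Its degree is at most $nm<N$, so it
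is an invariant. By Lemma \ref{lem-h}, $h$ is irreducible in $S^W$.
Hence the greatest common divisor is $1$ or $h$.

Suppose that it is $h$. Then $H^{-1}\nabla b$ is an invariant
polynomial vector field. Its coefficients have degree $3$ if $n=5$ and
degree $7$ if $n=6$, which is less than the second coexponent. By Remark
\ref{rmk-facts}.\eqref{it-fields}, it is an invariant $\psi$ times the
Euler field. Euler's identity gives $\nabla b=(m+1)\psi\nabla a$, and
then shows that $b$ is a scalar multiple of $\psi a$. This is
impossible, since $b$ is a basic invariant of degree greater than
$\deg a$.

So the Hilbert--Burch theorem applies. The ideal of minors has a
resolution of the shape \eqref{eqn-res}, and it defines a
Cohen--Macaulay scheme of codimension two and of degree
\[
\tfrac12\bigl(n\sigma^2-n(\sigma-m)^2-(nm)^2\bigr)=
\begin{cases}
\frac12(1125-845-100)=90&\text{if }n=5,\\[2pt]
\frac12(7350-5766-576)=504&\text{if }n=6.
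\end{cases}
\]
By Lemma \ref{lem-h} the ideal of minors is contained in $I_Z$. It is
unmixed, and by \eqref{eqn-degZ} it has the same degree as $I_Z$. So the
two ideals are equal.
\end{proof}

This proves Theorem \ref{thm-hyp}.(2) for our choice of $a$ and $b$. Any
other choice differs by scalars and, for $n=6$, by adding a multiple of
$a^2$ to $b$. Since $\nabla a$ is an $S$-linear combination of the
columns of $H$, this does not change the ideal of minors.

\subsection{The plane curves}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take any morphism $\PP^2\to\PP(V)$ given by forms of degree $k$, and let
$\varphi$ be its composition with a general projective automorphism of
$\PP(V)$. We apply Kleiman's transversality theorem, \cite{Kleiman}.
The image of $\varphi$ misses the exceptional set of Theorem
\ref{thm-hyp}.(1), and $\varphi$ is transverse to $Z$ and to the smooth
part of $\Var(F)$.

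So $C_{n,k}=\Var(F\circ\varphi)$ is a reduced curve of degree $dk$. Its
singular points are ordinary cusps, and they form the reduced scheme
$\Sigma=\varphi^{-1}(Z)$, which has $k^2\deg Z$ points. The curve is
irreducible, since all of its singularities are unibranch.

The maximal minors of the pullback of $(H\mid\nabla b)$ define $\Sigma$,
which has codimension two. Hence \eqref{eqn-res} pulls back to a
resolution of $\calI_\Sigma$. Twisting it by $\sigma k-3=5dk/6-3$ gives
\[
0\to\calO(-3)^n\to
\calO(mk-3)^n\oplus\calO\bigl((\sigma-nm)k-3\bigr)
\to\calI_\Sigma(5dk/6-3)\to0 .
\]
The line bundles in the middle have degree at least $-1$, so their
$H^1$ and $H^2$ vanish. Therefore
\[
H^1\bigl(\PP^2,\calI_\Sigma(5dk/6-3)\bigr)\cong
H^2\bigl(\PP^2,\calO(-3)\bigr)^n\cong\CC^n .
\]
Thus $s(C_{n,k})=n$, and the theorem follows from (i) in the
introduction.
\end{proof}

\subsection{Equations and an example}

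The invariant $F$ is a bordered Hessian.

\begin{prp}
Up to a nonzero scalar,
\[
F=(\nabla b)^T\adj(H)\,\nabla b-c\,h,
\]
where $c$ is the unique invariant of degree $d-nm$ with
$c|_X=(\nabla B)^T\Hess(A)^{-1}\nabla B$.
\end{prp}
\begin{proof}
The invariant $P=(\nabla b)^T\adj(H)\nabla b$ has degree $d$ and
vanishes on $Z$. The basic invariants $f_1,\ldots,f_{n-3},g$ have
algebraically independent images in $R/(J)$, while $h$ and $F$ map to
zero. So the kernel of $S^W\to R/(J)$ is generated by $h$ and $F$, and
$P=\kappa F+ch$ with $\kappa\in\CC$ and $c\in S^W$.

On $\Var(h)$ the symmetric matrix $\adj(H)$ has rank at most one. If
$\kappa$ were zero, then $P$ would vanish on $\Var(h)$, and hence so
would $\adj(H)\nabla b$. This contradicts Proposition \ref{prp-res}.

Finally, approach a general point of $X$ from a general direction. Then
$F/h$ tends to zero, as $F$ and $h$ vanish to orders six and three. By
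the block form of $H$ used in Lemma \ref{lem-h}, and since
$\del_1b,\del_2b,\del_3b$ vanish to order at least two along $X$, the
quotient $P/h=(\nabla b)^TH^{-1}\nabla b$ tends to
$(\nabla B)^T\Hess(A)^{-1}\nabla B$. This gives $c|_X$. For degree
reasons $c$ is a polynomial in $f_1,\ldots,f_{n-3}$, so it is
determined by its restriction to $X$.
\end{proof}

For $n=5$, the formulas in the proof of Lemma \ref{lem-AB} give
$c|_X=192A^2$. So the curve $C_{5,1}$ is a general plane section of the
hypersurface
\[
(\nabla b)^T\adj(\Hess\Psi)\,\nabla b=192\,\Psi^2\det\Hess\Psi,
\qquad b=\Theta|_{x_6=x_5}.
\]

The numbers of cusps in Theorem \ref{thm-main} do not by themselves
account for the exponents, as the following comparison shows.

\begin{exa}
Hirano constructed a curve of degree $18$ with $90$ cusps,
\cite{Hirano}. Take a sextic with nine cusps, choose three general
tangent lines as coordinate lines, and pull back along
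$(x:y:z)\mapsto(x^3:y^3:z^3)$. There are $81$ cusps over the old ones
and nine over the three points of tangency.

By B\'ezout's theorem the nine cusps of the sextic lie on no conic, and
a cubic through them meets the sextic nowhere else. So there is exactly
one such cubic. Its multiples by linear forms separate the three points
of tangency, so the twelve points impose independent conditions on
quartics.

The space of forms of degree $12$ through the $90$ cusps is spanned by
forms $x^iy^jz^l\,Q(x^3,y^3,z^3)$ with $0\le i,j,l\le2$. Here $Q$
vanishes at the nine cusps, and at the point of tangency on each
coordinate line whose exponent is zero. The exponents $(0,0,0)$
contribute three dimensions, $(1,1,1)$ contributes one, and all others
contribute none. The superabundance is thus $90-(91-4)=3$.

Hirano's curve and $C_{5,1}$ therefore have the same degree and the same
singularities, but Alexander polynomials $(t^2-t+1)^3$ and
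$(t^2-t+1)^5$. They form a Zariski pair.
\end{exa}

\begin{thebibliography}{99}

\bibitem{CL}
J.~I.~Cogolludo-Agust\'in and A.~Libgober,
\emph{Mordell--Weil groups of elliptic threefolds and the Alexander
module of plane curves},
J. Reine Angew. Math. \textbf{697} (2014), 15--55.

\bibitem{ConwaySloane}
J.~H.~Conway and N.~J.~A.~Sloane,
\emph{The Coxeter--Todd lattice, the Mitchell group, and related sphere
packings},
Math. Proc. Cambridge Philos. Soc. \textbf{93} (1983), 421--440.

\bibitem{Eisenbud}
D.~Eisenbud,
\emph{Commutative algebra with a view toward algebraic geometry},
Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{Esnault}
H.~Esnault,
\emph{Fibre de Milnor d'un c\^one sur une courbe plane singuli\`ere},
Invent. Math. \textbf{68} (1982), 477--496.

\bibitem{Hirano}
A.~Hirano,
\emph{Construction of plane curves with cusps},
Saitama Math. J. \textbf{10} (1992), 21--24.

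\bibitem{Hunt}
B.~Hunt,
\emph{The geometry of some special arithmetic quotients},
Lecture Notes in Mathematics 1637, Springer, 1996.

\bibitem{Kleiman}
S.~L.~Kleiman,
\emph{The transversality of a general translate},
Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{Kloosterman}
R.~Kloosterman,
\emph{Cuspidal plane curves, syzygies and a bound on the MW-rank},
J. Algebra \textbf{375} (2013), 216--234; arXiv:1107.2043.

\bibitem{LehrerTaylor}
G.~I.~Lehrer and D.~E.~Taylor,
\emph{Unitary reflection groups},
Cambridge University Press, 2009.

\bibitem{Libgober82}
A.~Libgober,
\emph{Alexander polynomial of plane algebraic curves and cyclic
multiple planes},
Duke Math. J. \textbf{49} (1982), 833--851.

\bibitem{Libgober07}
A.~Libgober,
\emph{Problems in topology of the complements to plane singular curves},
in: Singularities in geometry and topology, World Scientific, 2007,
370--387.

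\bibitem{OrlikTerao}
P.~Orlik and H.~Terao,
\emph{Arrangements of hyperplanes},
Grundlehren der mathematischen Wissenschaften 300, Springer, 1992.

\bibitem{ShephardTodd}
G.~C.~Shephard and J.~A.~Todd,
\emph{Finite unitary reflection groups},
Canad. J. Math. \textbf{6} (1954), 274--304.

\bibitem{Springer}
T.~A.~Springer,
\emph{Regular elements of finite reflection groups},
Invent. Math. \textbf{25} (1974), 159--198.

\bibitem{Zariski}
O.~Zariski,
\emph{On the irregularity of cyclic multiple planes},
Ann. of Math. (2) \textbf{32} (1931), 485--511.

\end{thebibliography}

\end{document}
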